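\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[The first constituent of an algebra of type $n$]{The first constituent of a graded Lie algebra of maximal class of type $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An {\em algebra of type $n$} is a graded Lie algebra with basis $z,e_n,e_{n+1},\ldots$, where $z$ has degree $1$, each $e_i$ has degree $i$, and $[e_i,z]=e_{i+1}$.
A theorem of Mattarei and Ugolini lists the possible lengths $\ell$ of the first constituent of such an algebra in odd characteristic $p$, for $1<n\le p$ and $\ell>4p$.
We give a short and self-contained proof of that theorem, which treats the cases $n<p$ and $n=p$ together and only requires $\ell\ge 4n$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

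Fix an integer $n>1$.
A graded Lie algebra $L=L_1\oplus\bigoplus_{i\ge n}L_i$ is an {\em algebra of type $n$} if all the components shown are one-dimensional and $[L_i,L_1]=L_{i+1}$ for $i\ge n$.
These Lie algebras have maximal class.
They are relatives of the {\em algebras of type $1$,} the graded Lie algebras of maximal class generated in degree one, whose classification in positive characteristic is contained in~\cite{CMN,CN,Jur}.

Algebras of type $2$ were determined by Shalev and Zelmanov~\cite{SZ} in characteristic zero, and by Caranti and Vaughan-Lee~\cite{CVL00,CVL03} in characteristic $p>0$.
Higher types were first studied in the theses of Ugolini~\cite{Ugo}, for $n<p$, and Scarbolo~\cite{Sca}, for $n=p$.
The modular theory is organized around one invariant, the {\em length of the first constituent}.
This is $\ell=k+n-1$, where $k$ is the least integer above $n$ with $[L_k,L_n]\neq 0$.
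We prove the following result on its values.

\begin{thm}\label{thm:main}
Let $p$ be an odd prime and $1<n\le p$.
Suppose that an algebra of type $n$ in characteristic $p$ has first constituent length $\ell$, with $4n\le\ell<\infty$.
Then $\ell$ is even, and for some power $q$ of $p$ we have
\begin{itemize}
\item either $\ell=2q$,
\item or $q<\ell\le q+n$.
\end{itemize}
\end{thm}

With the stronger hypothesis $\ell>4p$ this is the main result of Mattarei and Ugolini~\cite[Theorem~1]{MU}.
They prove it for $n<p$.
The case $n=p$ is due to Scarbolo, and has a separate proof by Iusa, Mattarei and Scarbolo in~\cite{IMS}.

The proofs in~\cite{IMS,MU} have two stages.
In the first, following an idea from~\cite{Mat}, the first constituent is encoded in a polynomial $g(x)$, and a range of coefficients of $(x-1)^kg(x)$ is shown to vanish.
A case analysis on $k$ modulo $p$ then leaves the values in Theorem~\ref{thm:main}, along with the spurious values $q+n<\ell<q+2n-2$.
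The second stage removes the latter.
For $n<p$ it is by far the longer one.
It begins by showing that the second constituent has length $q$ or $q-1$, and continues through the solution of two linear systems, several subcases, and an induction along the third constituent~\cite[Subsection~5.2 and Section~7]{MU}.

We keep the two stages and the polynomial $g(x)$, but base each stage on a different argument.
For the first, anticommutativity says that a generating function attached to $L$ is invariant under $x\mapsto 1-x$, and one logarithmic derivative then produces the power $q$.
For the second, we view the relations $[e_a,e_b]=0$, for a fixed value of $a+b\le\ell$, as a polynomial identity in $a$.
We are then free to evaluate that identity at a point where one of its two sides vanishes.
This gives Proposition~\ref{prop:adjacent}, a statement on two adjacent constituents, and applying it twice removes all spurious values.

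Sections~\ref{sec:algebras} and~\ref{sec:constituents} set up the notation, and Section~\ref{sec:polynomials} contains the argument with the logarithmic derivative.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and Proposition~\ref{prop:adjacent} in Section~\ref{sec:adjacent}.
No result from the papers cited is used in the proofs.
Ideas and calculations taken from them are acknowledged where they occur.

\section{Algebras of type $n$}\label{sec:algebras}

Throughout the paper $F$ is a field of odd characteristic $p$, and $L$ is an algebra of type $n$ over $F$, with $1<n\le p$.
Let $z$ span $L_1$, let $e_n$ span $L_n$, and put $e_{i+1}=[e_i,z]$ for $i\ge n$.
The notation $e_a$ will always presuppose $a\ge n$.
Define scalars $c(a,b)$ and $\beta_a$ by
\[
[e_a,e_b]=c(a,b)\,e_{a+b},
\qquad
\beta_a=c(a,n).
\]
Then $\beta_n=0$, and $(\beta_i)_{i>n}$ is known as the {\em sequence} of $L$.

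The Jacobi identity for $e_a$, $e_b$ and $z$ reads $c(a,b+1)=c(a,b)-c(a+1,b)$.
By induction on $j\ge 0$ we get
\begin{equation}\label{eq:expand}
c(a,n+j)=\sum_{s=0}^{j}(-1)^s\binom{j}{s}\beta_{a+s}.
\end{equation}
In particular, if $\beta_m$ is the earliest nonzero term of $\beta_a,\beta_{a+1},\ldots$, then
\begin{equation}\label{eq:earliest}
[e_a,e_b]=0\ \text{ if $a+b<m+n$},
\qquad
[e_a,e_b]\neq 0\ \text{ if $a+b=m+n$}.
\end{equation}

\section{Constituents and their lengths}\label{sec:constituents}

We use the terminology of~\cite{IMS,MU}.
Assume that the sequence of $L$ is not zero, and let $\beta_k$ be its earliest nonzero entry.
The {\em first constituent} is $(\beta_{n+1},\ldots,\beta_{k+n-1})$, its {\em leading term} is $\beta_k$, and its {\em length} is $\ell=\ell_1=k+n-1$.
Thus $\ell\ge 2n$, and Equation~\eqref{eq:earliest} gives
\begin{equation}\label{eq:commute}
[e_a,e_b]=0\ \text{ if $a+b\le\ell$},
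\qquad
[e_a,e_b]\neq 0\ \text{ if $a+b=\ell+1$}.
\end{equation}

Each further constituent begins immediately after the previous one ends.
Its {\em leading term} is the earliest nonzero entry $\beta_m$ from that point on, and it ends with $\beta_{m+n-1}$.
Its {\em length} is its number of entries, which is also the distance of $\beta_m$ from the previous leading term.
If there is no such $\beta_m$ we let the length be infinite and stop.
The successive lengths are written $\ell_1,\ell_2,\ldots$.
The last nonzero entry of a constituent is its {\em trailing term,} and lies at most $n-1$ places after the leading term.

The next facts are~\cite[Lemmas~8 and~10]{IMS}.
The proof is essentially the one given in~\cite{Mat} for algebras of type $1$.

\begin{lemma}\label{lemma:half}
The length $\ell$ is even, and $\ell_i\ge\ell/2$ for all $i$.
\end{lemma}

\begin{proof}
If $\ell$ were odd, then $a=b=(\ell+1)/2$ would violate Equation~\eqref{eq:commute}.
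Now assume inductively that $\ell_i\ge\ell/2$, let $\beta_m$ be the leading term of the $i$th constituent, and put $a=m+n-\ell/2$.
Then $\beta_m$ is the earliest nonzero entry from $\beta_a$ on, and so $[e_a,e_{\ell/2}]$ spans $L_{m+n}$ by Equation~\eqref{eq:earliest}.
Any $e_b$ with $b<\ell/2$ commutes with $e_a$ by Equation~\eqref{eq:earliest}, and with $e_{\ell/2}$ by Equation~\eqref{eq:commute}.
Hence it commutes with $e_{m+n}$.
If $\ell_{i+1}$ is finite, then $[e_{m+n},e_{\ell_{i+1}}]\neq 0$ by Equation~\eqref{eq:earliest}, and so $\ell_{i+1}\ge\ell/2$.
\end{proof}

The following result, which we prove in Section~\ref{sec:adjacent}, describes the entries on both sides of the block of zeroes with which a short constituent begins.

\begin{prop}\label{prop:adjacent}
Assume $\ell\ge 4n$.
Let a constituent of $L$ have leading term $\beta_{M-r}$ and trailing term $\beta_M$, where $r\le n-3$.
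Let the next constituent have length $\lambda\le\ell-n$ and leading term $\beta_m$.
Define an integer $\varepsilon$ by
\[
2\varepsilon\equiv n+r-\lambda-1\pmod{p},
\qquad 0\le\varepsilon<p.
\]
\begin{itemize}
\item[(a)]
We have $\lambda\equiv n+r\pmod{2}$.
\item[(b)]
If $\lambda\le\ell-n-1$, then $\varepsilon\ge r$ and
\[
\frac{\beta_{M-u}}{\beta_M}=\frac{\beta_{m+u}}{\beta_m}=(-1)^u\binom{\varepsilon}{u}
\qquad\text{for $0\le u\le r$.}
\]
\item[(c)]
If $\lambda\le\ell-n-2$, then $\varepsilon=r$.
\end{itemize}
\end{prop}

The parity condition and binomial formulas of this kind were found in~\cite[Section~7]{MU} for the first two constituents, when $\ell$ has a spurious value and $\ell_2$ equals $q$ or $q-1$.
We gain by having them for any two adjacent constituents, with no prior knowledge of the exact value of $\lambda$.

\section{A polynomial argument}\label{sec:polynomials}

We work in the field $F((1/x))$ of formal Laurent series in $1/x$, which contains $F(x)$.
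The symbol $O(x^d)$ stands for a series in which no exponent exceeds $d$.
The substitution $x\mapsto 1-x$ is an automorphism of this field, and it preserves such estimates.
The proof of our next result uses the device, familiar from the Mason--Stothers theorem~\cite{Sto,Mas}, of counting the poles of a logarithmic derivative.

\begin{lemma}\label{lemma:log}
Let $g(x)\in F[x]$ have degree $r<p$, with $g(0)\neq 0$, and let $\mu\ge 0$ be the multiplicity of $1$ as a root of $g(x)$.
Let $h>0$ and $\lambda\ge 2r+2$ be integers such that
\[
\rho(x):=\frac{(1-x)^h\,g(x)}{x^h\,g(1-x)}=1+O(x^{-\lambda}).
\]
Then the largest power $q$ of $p$ which divides $h+\mu$ satisfies $q\ge\lambda$.
\end{lemma}

\begin{proof}
We have $\rho'/\rho=O(x^{-\lambda-1})$.
The product of $\rho'/\rho$ with $x(1-x)g(x)g(1-x)$ is a polynomial.
It is also $O(x^{2r+1-\lambda})$, where the exponent is negative, and hence $\rho'/\rho=0$.
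Taking residues, we see that the order of $\rho$ at any point of the algebraic closure of $F$ is a multiple of $p$.
At points other than $0$ and $1$ that order lies between $-r$ and $r$, and so it is zero.
The orders at $1$ and $0$ are $h+\mu$ and $-h-\mu$, and $\rho(\infty)=1$.
Writing $h+\mu=dq$ we conclude
\[
\rho(x)=(1-x^{-1})^{h+\mu}=(1-x^{-q})^d=1-dx^{-q}+O(x^{-2q}).
\]
Because $p$ does not divide $d$, this shows $q\ge\lambda$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Assume $4n\le\ell<\infty$.
By Lemma~\ref{lemma:half}, $\ell$ is even and every constituent has length at least $2n$.
Let $\beta_M$ be the trailing term of the first constituent, put $r=M-k$, and set
\[
g(x)=\sum_{u=0}^{r}\beta_{M-u}x^u.
\]
This polynomial has degree $r\le n-1<p$, and $g(0)\neq 0$.
Let $\mu\le r$ be the multiplicity of $1$ as a root of $g(x)$.

\subsection{The main argument}\label{subsec:main}
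Because $c(n,n+j)=-c(n+j,n)$, Equation~\eqref{eq:expand} gives
\[
\sum_{s=0}^{j}(-1)^s\binom{j}{s}\beta_{n+s}=-\beta_{n+j}
\qquad\text{for $j\ge 0$.}
\]
Sequences with this property are called {\em inverse invariant} in~\cite{Sun}, and it is standard to express the property through a generating function.
We take $f(x)=\sum_{j\ge 0}\beta_{n+j}x^{-j-1}$.
From $(x-1)^{-s-1}=\sum_{j\ge s}\binom{j}{s}x^{-j-1}$ we obtain
\[
f(1-x)=-\sum_{j\ge 0}x^{-j-1}\sum_{s=0}^{j}(-1)^s\binom{j}{s}\beta_{n+s}=f(x).
\]

The first constituent contributes $x^{-h}g(x)$ to $f(x)$, where
\[
h=M-n+1=\ell-2n+2+r.
\]
The next nonzero term of $f(x)$, if any, has degree $\ell_2$ less than the first.
Hence for every integer $\lambda$ with $2n\le\lambda\le\ell_2$ we have
\[
f(x)=x^{-h}g(x)\bigl(1+O(x^{-\lambda})\bigr).
\]
Now $f(x)/f(1-x)=1$ yields the hypothesis of Lemma~\ref{lemma:log}.
Consequently, $\ell_2\le q$, where $q$ is the largest power of $p$ dividing $h+\mu$.
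Since $\mu\le r\le n-1$, Lemma~\ref{lemma:half} gives
\[
q\le h+\mu=\ell-(2n-2-r-\mu)\le\ell\le 2\ell_2\le 2q.
\]
If $h+\mu=2q$, then $\ell=2q$ and we are done.
Otherwise $h+\mu=q$, which means
\begin{equation}\label{eq:length}
\ell=q+2n-2-r-\mu.
\end{equation}
As $\ell$ is even and $q$ is odd, we have $\ell>q$, and $r+\mu$ is odd.
In particular, $\mu<r$.

\subsection{Excluding the spurious values}\label{subsec:spurious}
It remains to derive a contradiction from Equation~\eqref{eq:length} and $\ell>q+n$.
These give $1\le r+\mu\le n-3$, whence $n\ge 4$.

Since $\ell_2\le q\le\ell-n-1$, Proposition~\ref{prop:adjacent}(b) applies to the first two constituents, and shows
\[
g(x)=\beta_M\sum_{u=0}^{r}(-1)^u\binom{\varepsilon}{u}x^u,
\qquad\text{with $r\le\varepsilon<p$.}
\]
If $\varepsilon=r$ then $g(x)=\beta_M(1-x)^r$, against $\mu<r$.
Thus $\varepsilon>r$, and this has two consequences.
First, Proposition~\ref{prop:adjacent}(c) forces $\ell_2=q=\ell-n-1$.
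Second, $g(1)=(-1)^r\binom{\varepsilon-1}{r}\beta_M\neq 0$, and so $\mu=0$.
Equation~\eqref{eq:length} now gives $r=n-3$, and then $\varepsilon=n-2$ by its definition.
Therefore $k=q+2$ and $M=q+n-1$, the second constituent has leading term $\beta_{2q+2}$, and
\begin{subequations}
\begin{align}
\beta_i&=0
&&\text{for $q+n\le i\le 2q+1$,}\label{eq:zeroes}\\
\beta_{2q+2+u}&=(-1)^u\binom{n-2}{u}\beta_{2q+2}\neq 0
&&\text{for $0\le u\le n-3$,}\label{eq:second}
\end{align}
\end{subequations}
the latter again by Proposition~\ref{prop:adjacent}(b).

In order to apply Proposition~\ref{prop:adjacent} a second time we need the trailing term of the second constituent, and a bound on $\ell_3$.
The $q$th power of the derivation $y\mapsto[y,z]$ is a derivation, and it maps $e_i$ to $e_{i+q}$.
Applying it to $[e_{b+q},e_b]$, and using $[e_{b+q},e_{b+q}]=0$, we find
\begin{equation}\label{eq:shift}
c(b+q,b)=c(b+2q,b)
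\qquad\text{for $b\ge n$.}
\end{equation}
We use three instances of this, which correspond to calculations in~\cite[Subsection~7.5]{MU}.

For $b=n$ and $b=n+1$ the left-hand side of Equation~\eqref{eq:shift} vanishes by Equation~\eqref{eq:zeroes}, and we get $\beta_{2q+n}=0$ and $\beta_{2q+n+1}=\beta_{2q+n+2}$.
Here $\beta_{2q+n+2}$ is the first entry of the third constituent, and is zero because $\ell_3>n$.
Hence the trailing term of the second constituent is $\beta_{2q+n-1}$, which lies $n-3$ places after its leading term.

For $b=\ell/2+1=(q+n+3)/2$, Equations~\eqref{eq:expand}, \eqref{eq:zeroes} and~\eqref{eq:second} give
\[
\pm c(b+q,b)=(b-n)\beta_{2q+2}-\beta_{2q+3}=(b-2)\beta_{2q+2}=\frac{n-1}{2}\,\beta_{2q+2}\neq 0.
\]
Hence $c(b+2q,b)\neq 0$, and by Equation~\eqref{eq:expand} some $\beta_i$ with $b+2q\le i\le 3q+3$ is nonzero.
As $b>n+1$, that entry comes after the second constituent, and so $\ell_3\le q+1=\ell-n$.

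Thus Proposition~\ref{prop:adjacent} applies to the second and third constituents, with $r=n-3$ and $\lambda=\ell_3$.
Write $\varepsilon'$ for the corresponding integer, so that $2\varepsilon'\equiv 2n-4-\ell_3\pmod{p}$.
By Assertion~(a) the length $\ell_3$ is odd, whence $\ell_3\le q$.
Assertion~(b) with $u=1$, together with Equation~\eqref{eq:second}, shows that in $F$ we have
\[
\varepsilon'=-\frac{\beta_{2q+n-2}}{\beta_{2q+n-1}}=\frac{1}{n-2}\binom{n-2}{2}=\frac{n-3}{2}.
\]
However, $\varepsilon'=n-2$ if $\ell_3=q$, by definition, and $\varepsilon'=n-3$ if $\ell_3<q$, by Assertion~(c).
Hence $p$ divides $n-1$ or $n-3$.
This is impossible because $4\le n\le p$, and Theorem~\ref{thm:main} follows.

\section{Proof of Proposition~\ref{prop:adjacent}}\label{sec:adjacent}

Put $t=m-M-n=\lambda-r-n$, so that $-2\varepsilon=t+1$ in $F$.
We have $t\ge 0$, because $\lambda\ge 2n$ by Lemma~\ref{lemma:half}, and we have $M\ge k>2n$.
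For $0\le u,v<n$ set
\[
P_u(X)=\sum_{s=0}^{u}(-1)^s\binom{X}{s}\frac{\beta_{M-u+s}}{\beta_M},
\qquad
Q_v(X)=\sum_{s=0}^{v}(-1)^s\binom{X}{s}\frac{\beta_{m+v-s}}{\beta_m}.
\]
Since $n\le p$ these are well-defined polynomials over $F$, of degrees at most $u$ and $v$.
Note that $P_0=Q_0=1$.

Let $i$ and $j$ be nonnegative integers with $i+j=t+u+v$, and put $a=M-u+n+i=m+v-j$.
From $u,v<n$ we get $a>M$ and $M-u+i<m$.
All entries strictly between $\beta_M$ and $\beta_m$ are zero, and so Equation~\eqref{eq:expand}, with its sum read backwards in the second case, gives
\[
c(M-u,n+i)=\beta_MP_u(i),
\qquad
c(a,n+j)=(-1)^j\beta_mQ_v(j).
\]
Therefore
\[
[[e_{M-u},e_{n+i}],e_{n+j}]=(-1)^j\beta_M\beta_m\,P_u(i)\,Q_v(j)\,e_{m+n+v}.
\]
Now suppose
\begin{equation}\label{eq:range}
u+v<n
\qquad\text{and}\qquad
u+v\le r+(\ell-n-\lambda).
\end{equation}
The second inequality says $(n+i)+(n+j)\le\ell$, and so $e_{n+i}$ and $e_{n+j}$ commute by Equation~\eqref{eq:commute}.
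They may then be interchanged in the above Lie product, and we obtain
\begin{equation}\label{eq:PQ}
P_u(i)\,Q_v(j)=(-1)^{t+u+v}P_u(j)\,Q_v(i)
\qquad\text{for $i+j=t+u+v$.}
\end{equation}
After eliminating $j$, both sides are polynomials in $i$ of degree at most $u+v$.
They agree at $i=0,1,\ldots,u+v$, which are distinct elements of $F$.
Hence Equation~\eqref{eq:PQ} holds for all $i,j\in F$ with sum $t+u+v$.

The case $u=v=0$ shows that $t$ is even, which is Assertion~(a).

For the remaining assertions set $w=r$ in case~(b), and $w=r+1$ in case~(c).
In either case the inequalities~\eqref{eq:range} hold whenever $u+v\le w+1$.
Take $v=1$, $i=-\varepsilon$ and $j=u-\varepsilon$ in Equation~\eqref{eq:PQ}, which becomes
\[
P_u(-\varepsilon)\,Q_1(u-\varepsilon)=(-1)^{u+1}P_u(u-\varepsilon)\,Q_1(-\varepsilon)
\qquad\text{for $0\le u\le w$.}
\]
For $u=0$ this gives $Q_1(-\varepsilon)=0$.
Because $Q_1(X)=\beta_{m+1}/\beta_m-X$ we get $Q_1(u-\varepsilon)=-u$, and hence $P_u(-\varepsilon)=0$ for $0<u\le w$.
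By the definition of $P_u$ this means
\[
(1-x)^{-\varepsilon}\sum_{u=0}^{w}\frac{\beta_{M-u}}{\beta_M}\,x^u\equiv 1\pmod{x^{w+1}}
\]
in $F[[x]]$.
Thus $\beta_{M-u}/\beta_M=(-1)^u\binom{\varepsilon}{u}$ for $0\le u\le w$.
Equation~\eqref{eq:PQ} is symmetric in $P_u$ and $Q_v$, and so the same argument gives the same value for $\beta_{m+u}/\beta_m$.
Since $\beta_{M-r}\neq 0$ we have $\varepsilon\ge r$, which completes the proof of Assertion~(b).

Finally, $\beta_{M-r-1}=0$, because this entry precedes the leading term of a constituent of length at least $2n$.
In case~(c) we may take $u=r+1$, and so $p$ divides $\binom{\varepsilon}{r+1}$.
As $r\le\varepsilon<p$, this forces $\varepsilon=r$.
\qed

\end{document}
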